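\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\arr}{\rightarrow}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\Lex}{\operatorname{\mathsf{Lex}}}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}

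\title[Cores Induced by Compact Objects]{On the Cores of $t$-structures \\
Induced by Arbitrary Compact Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the core of the $t$-structure induced by any set of compact objects
of an algebraic triangulated category as an explicit category of dg modules.
No vanishing of self-extensions is assumed.
We deduce that the cores so obtained are exactly the categories
$\PP^{\perp}$, where $\PP$ is a set of finitely generated projective objects in a
locally coherent Grothendieck category.
Finally, we embed every such core into a module category so that finitely
presented objects are preserved, and we show that a locally finitely presented
Grothendieck category need not admit such an embedding.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\T$ be a triangulated category with direct sums.
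Hoshino, Kato and Miyachi proved that a compact generator $C$ with
$\Hom_{\T}(C,C[n])=0$ for $n>0$ induces a $t$-structure whose core is the category of modules
over $\End_{\T}(C)^{\mathrm{op}}$ (\cite{HKM}, Theorem 1.3).
The two hypotheses on $C$ have since been relaxed separately.
Silting theory keeps the vanishing condition and dispenses with compactness
(\cite{NSZ}, \cite{PV}, \cite{Br}).
In the other direction, every set of compact objects induces a $t$-structure
(\cite{AJS}), and the problem is to say what replaces the module category.
The core was shown to be a Grothendieck category under various assumptions
(\cite{AMV}, \cite{SSV}, \cite{Bo}).
The strongest general result known to us is due to Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek:
the core is a locally finitely presented Grothendieck category, obtained as a Gabriel quotient
of a functor category (\cite{SS}, Theorem 8.31; compare \cite{Og}).
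In this paper we determine these cores completely when $\T$ has a model.

In Section \ref{s1}, we take $\T$ algebraic, and identify the core induced by an arbitrary set
of compact objects with a category of dg modules and their ordinary morphisms, with no
localization (Theorem \ref{main1}).
Under the vanishing condition this category is the module category of \cite{HKM}.
In Section \ref{s2}, we prove that an abelian category is such a core if and only if it is
the right orthogonal of a set of finitely generated projective objects in a locally
\emph{coherent} Grothendieck category. The answer is the same for homotopy categories of
stable $\infty$-categories (Theorem \ref{main2}).
In Section \ref{s3}, we show how much of the conclusion of \cite{HKM} survives without
the vanishing condition: the core is a full subcategory of a module category, closed
under kernels, cokernels, extensions and direct sums, and generated by finitely presented
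modules (Theorem \ref{main3}). We also describe the bounded part of $\T$
(Corollary \ref{corb}).
In Section \ref{s4}, we show that this embedding property is strictly stronger than the conclusion
of \cite{SS} (Theorem \ref{main4}).

Unlike \cite{HKM} and \cite{SS}, we need a model for $\T$. We do not know whether
Theorems \ref{main2} and \ref{main3} hold without one.

Several ideas are borrowed. Describing an abelian category by a free dg algebra
goes back to bocses \cite{Ro} and to twisting matrices \cite{KM}.
Lemma \ref{proj} is a version over $\Z$ of a result of Positselski \cite{Po}.
Proposition \ref{conv} is modelled on \cite{Kr}, and Section \ref{s3} refines the proof of
Mitchell's embedding theorem \cite{Mi}.
The use of Kuratowski's free set theorem \cite{Ku} in Section \ref{s4} follows Wehrung \cite{We}.

\section{Cores as Categories of DG Modules} \label{s1}

Throughout, $\T$ is a triangulated category with direct sums and $\C$ is a set of compact objects.
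Let $\T^{\leq 0}$ be the smallest full subcategory which contains $\C$ and is closed under
$[1]$, extensions and direct sums. Let $\T^{\geq 0}$ consist of the $X$ with
$\Hom_{\T}(C,X[i])=0$ for all $C\in\C$ and $i<0$.
By \cite{AJS}, Theorem A.1, this pair is a $t$-structure, which we call \emph{induced by} $\C$.
We write $\T^{0}(\C)$ for its core and $\T^{\mathrm{b}}(\C)$ for the triangulated
subcategory generated by the core.
Neither changes when $\T$ is replaced by the localizing subcategory generated by $\C$.
So we assume that the shifts of $\C$ generate $\T$.

Suppose that $\T$ is algebraic, that is, the stable category of a Frobenius category.
By Keller's theorem (\cite{Ke}, Theorem 3.8) there are a dg category $A$ over $\Z$ with set of
objects $\C$ and a triangle equivalence $\T\simeq\D(A)$ sending $C$ to the free module
$A_C=A(C,-)$. Here dg modules are covariant dg functors to complexes of abelian groups.
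By \cite{Dr}, Appendix B, we may take $A$ \emph{semifree}. This means that, as a graded category,
$A$ is the $\Z$-linear path category of a graded quiver $V$, and that the arrows are well ordered so
that each $dv$ involves only arrows preceding $v$.
We fix such an $A$ and identify $\T$ with $\D(A)$. Thus $\T^{\geq 0}$ consists of the dg modules
without cohomology in negative degrees.

Let $Q$ be the quiver with vertices $(C,n)\in\C\times\Z$ and with an arrow
$(C,n)\arr(C',n+|v|)$ for each arrow $v:C\arr C'$ of $V$ and each $n$.
Graded $A$-modules are the representations of $Q$ in abelian groups.
We call a vertex $(C,n)$, or an element at that vertex, \emph{low} if $n\leq 0$.
An \emph{exit path} is a path of positive length in $Q$ whose first vertex is low and whose other
vertices are not.

\begin{defn}
A graded module $M$ is called induced if, for every vertex $x$ which is not low, the map
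\[
\mu_x:\bigoplus_{p}M(\text{source of }p)\arr M(x),\qquad (m_p)\mapsto\sum_p p\,m_p,
\]
is bijective, where $p$ runs through the exit paths ending at $x$.
Let $\I(A)$ be the category of dg modules whose underlying graded module is induced, with the closed
morphisms of degree zero. Let $\G(A)$ be the full subcategory of those $M\in\I(A)$ which vanish
in negative degrees.
\end{defn}

\begin{lem} \label{ind}
The following hold.
\begin{enumerate}
\rmitem{1} Induced modules are closed under kernels, cokernels and direct sums.
\rmitem{2} A free module on low generators is induced.
\rmitem{3} A submodule of an induced module is induced if it is generated by low elements.
\rmitem{4} If $M$ is induced and the graded module $Y$ vanishes at all low vertices, then
$\Ext^a(M,Y)=0$ for all $a\geq 0$ in the category of graded modules.
\end{enumerate}
\end{lem}

\begin{proof}
The source and the target of $\mu_x$ are exact functors commuting with direct sums, which gives (1).
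A path from a low vertex to $x$ factors uniquely as a path ending at a low vertex followed by an exit path.
This gives (2), and also the surjectivity of $\mu_x$ in (3). Injectivity passes to submodules.
By (1) and (2), an induced module has a resolution by free modules on low generators. This gives (4).
\end{proof}

A dg module $F$ is called \emph{graded projective} if its underlying graded module is projective,
and \emph{K-projective} if $\Hom^{\bullet}_A(F,-)$ preserves acyclicity.

\begin{lem} \label{proj}
Every graded module has projective dimension at most two, and every graded projective dg module
is K-projective.
\end{lem}

\begin{proof}
For a graded module $F$ we have the standard exact sequence
\[
0\arr\bigoplus_{v:C\arr C'}A_{C'}\otimes_{\Z}F(C)[-|v|]\arr
\bigoplus_{C}A_C\otimes_{\Z}F(C)\arr F\arr 0,
\]
whose first map sends $a\otimes x$ to $av\otimes x-a\otimes vx$.
The first two terms have projective dimension at most one, which proves the first assertion.

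Let $F$ be a graded projective dg module. Then the sequence is a sequence of dg modules which
splits over graded modules. Each $F(C)$ is a complex of free abelian groups, hence K-projective over $\Z$.
So each $A_{C'}\otimes_{\Z}F(C)$ is K-projective.
Since $dv$ involves only earlier arrows, the partial sums of the first term over initial segments of
the set of arrows are dg submodules. They form a continuous, graded split filtration whose factors are
shifts of the $A_{C'}\otimes_{\Z}F(C)$. Hence the first two terms are K-projective, and so is $F$.
\end{proof}

\begin{lem} \label{strict}
Every $Y\in\T^{\geq 0}$ is isomorphic in $\D(A)$ to a dg module vanishing in negative degrees.
\end{lem}

\begin{proof}
For each $C$ choose a quasi-isomorphism $Y(C)\arr Y'(C)$, where $Y'(C)$ is a complex of injective
abelian groups vanishing in negative degrees. Its cone $K(C)$ is acyclic and contains $Y'(C)$ as a subcomplex
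with quotient $Y(C)[1]$. Let $E(C,C')$ be the complex of graded maps $K(C)\arr K(C')$ which send $Y'(C)$
into $Y'(C')$. These complexes form a dg category $E$. The map
\[
E(C,C')\arr\Hom^{\bullet}_{\Z}(Y(C)[1],Y(C')[1])
\]
is surjective, and its kernel $\Hom^{\bullet}_{\Z}(K(C),Y'(C'))$ is acyclic.
By induction on the arrows of $V$, the action of $A$ on $Y[1]$ therefore lifts to a dg functor $A\arr E$.
We obtain an exact sequence of dg modules $0\arr Y'\arr K\arr Y[1]\arr 0$ with $K$ acyclic.
Hence $Y\cong Y'$ in $\D(A)$.
\end{proof}

Let $P_{C,n}$ be the dg module with $\Hom_A(P_{C,n},M)=M(C,n)$.
It is contractible, and its underlying graded module is free on two generators, at $(C,n)$ and $(C,n+1)$.

\begin{lem} \label{hom}
Let $M\in\I(A)$ and let $Y$ be a dg module vanishing in negative degrees. Then
$\Hom_{\D(A)}(M,Y[i])=0$ for $i<0$, and the map
\[
\Hom_A(M,Y)\arr\Hom_{\D(A)}(M,Y)
\]
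is bijective. In particular, $M\in\T^{\leq 0}$.
\end{lem}

\begin{proof}
Choose an exact sequence of dg modules $0\arr F_2\arr F_1\arr F_0\arr M\arr 0$ in which $F_0$ and $F_1$ are
direct sums of modules $P_{C,n}$. By Lemma \ref{proj}, $F_2$ is graded projective and the total module $F$
is a K-projective resolution of $M$.
The complex $\Hom^{\bullet}_A(F,Y)$ is the total complex of $\Hom^{j}_A(F_a,Y)$, where $0\leq a\leq 2$.
The cohomology in the direction of $a$ is $\Ext^a(M,Y[j])$, taken over graded modules.
It vanishes for $j<0$ by Lemma \ref{ind} (4).
Hence $\Hom^{\bullet}_A(F,Y)$ has no cohomology in negative degrees, and its $\mathrm{H}^0$ is the kernel of
$\Hom^0_A(M,Y)\arr\Hom^1_A(M,Y)$.
Finally, Lemma \ref{strict} now gives $\Hom_{\T}(M,\T^{\geq 1})=0$.
\end{proof}

\begin{lem} \label{aisle}
Every object of $\T^{\leq 0}$ is isomorphic in $\D(A)$ to a dg module whose underlying graded module
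is free on low generators.
\end{lem}

\begin{proof}
The class of objects isomorphic to such modules contains the $A_C$ and is closed under $[1]$ and direct sums.
Let $F'$, $F''$ be such modules. By Lemma \ref{proj}, an extension of $F''$ by $F'$ in $\D(A)$ is the cone of a
morphism of dg modules $F''[-1]\arr F'$. The underlying graded module of this cone is $F'\oplus F''$.
So the class is also closed under extensions.
\end{proof}

\begin{thm} \label{main1}
Let $\T$ be an algebraic triangulated category with direct sums, $\C$ any set of compact objects, and $A$
a semifree dg category chosen as above. Then the canonical functor $\G(A)\arr\D(A)$ induces an equivalence
\[
\G(A)\simeq\T^{0}(\C).
\]
\end{thm}

\begin{proof}
By Lemma \ref{hom}, the functor takes values in $\T^{0}(\C)$ and is fully faithful.
Let $X\in\T^{0}(\C)$, and choose $F\cong X$ as in Lemma \ref{aisle}.
Let $N\subset F$ be generated by the elements $x$ and $dx$ with $|x|<0$.
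It is a dg submodule generated by low elements, so $M=F/N$ belongs to $\G(A)$ by Lemma \ref{ind}.
If $Y$ vanishes in negative degrees, then every morphism of dg modules $F\arr Y$ kills $N$.
By Lemmas \ref{strict} and \ref{hom}, the morphism $F\arr M$ therefore induces a bijection on
$\Hom_{\D(A)}(-,Y)$ for all $Y\in\T^{\geq 0}$. Since $F$ and $M$ lie in $\T^{\geq 0}$, it is an isomorphism in $\D(A)$.
\end{proof}

\begin{rem}
Let $\C=\{C\}$ with $\Hom_{\T}(C,C[n])=0$ for $n>0$. Then $V$ can be chosen in degrees $\leq 0$, and
there are no exit paths. So $\G(A)$ consists of the dg modules concentrated in degree zero, that is, of the modules over
$\mathrm{H}^0(A)=\End_{\T}(C)^{\mathrm{op}}$. This is the equivalence of \cite{HKM}, Theorem 1.3.
\end{rem}

\begin{exmp}
Let $A=\Z\langle\xi\rangle$ with $|\xi|=1$ and $d\xi=0$. An object of $\G(A)$ has the form
$\bigoplus_{n\geq 0}\xi^nM^0$, with $dm=\xi\,\varepsilon(m)$ for an endomorphism $\varepsilon$ of $M^0$.
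The equation $d^2=0$ says that $\varepsilon^2=0$. So the core is $\Mod\Z[\varepsilon]/(\varepsilon^2)$, whereas
$\End_{\T}(C)=\Z$.
\end{exmp}

\section{Cores and Locally Coherent Categories} \label{s2}

A Grothendieck category is called \emph{locally coherent} if it is generated by finitely presented objects and
these are closed under kernels. For a set $\PP$ of objects, $\PP^{\perp}$ denotes the full subcategory of the $M$
with $\Hom(P,M)=0$ for all $P\in\PP$.
We first show that $\I(A)$ is always locally coherent.
The next lemma is well known (cf.\ \cite{Ab}).

\begin{lem} \label{coh}
For any quiver $Q$, the finitely presented representations of $Q$ in abelian groups are closed under kernels.
\end{lem}

\begin{proof}
It suffices to show that a finitely generated submodule $N$ of a finitely generated free module $F$ is finitely presented.
The path category $\Lambda$ is free over the path category of any subquiver, so we may assume that $Q$ is finite.
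Let $N_m$ be the group of elements of $N$ involving only paths of length at most $m$. It is finitely generated.
Choose $m\geq 1$ so that $N_m$ generates $N$.

We claim that the kernel of $\Lambda\otimes N_m\arr N$ is generated by the elements $v\otimes x-1\otimes vx$,
where $v$ is an arrow and $x\in N_{m-1}$.
Let $\sum w\otimes x_w$ lie in the kernel, and let $\ell$ be the greatest length of a path $w$ with $x_w\neq 0$.
Comparing terms of length $\ell+m$ in $F$, we see that $x_w\in N_{m-1}$ whenever $w$ has length $\ell$.
If $\ell>0$, the given elements allow us to lower $\ell$. If $\ell=0$, the sum is zero.
\end{proof}

Let $M$ be an induced module and $x$ an element at some vertex. If $x$ is not low, we call the elements $x_p$
in the unique expansion $x=\sum p\,x_p$ over exit paths the \emph{coefficients} of $x$.
If $x$ is low, its only coefficient is $x$ itself.
An induced submodule which contains $x$ contains the coefficients of $x$.

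\begin{lem} \label{coef}
Let $M$ be an induced module, and let $\nabla:M\arr M$ be an additive map of degree one with
$\nabla(am)=(da)m+(-1)^{|a|}a\nabla m$. Given elements $x_1,\dots,x_r$, let $N$ be the submodule generated by
their coefficients $c$ and by the $\nabla c$ with $|c|<0$. Then $N$ is induced, finitely generated, and contains the $x_i$.
If $N$ contains $\nabla^2M$ and all the $\nabla x_i$, then $\nabla N\subset N$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{ind} (3).
For the second, it suffices to show that $\nabla c\in N$ for each coefficient $c$ of degree zero of each $x=x_i$.
This is assumed if $x$ is low. Otherwise write $x=\sum p\,x_p$.
The element $\nabla x$ lies in $N$, as do all $(dp)x_p$ and all $\nabla x_p$ with $|x_p|<0$. Hence
\[
u=\sum_{|x_p|=0}(-1)^{|p|}\,p\,\nabla x_p\in N .
\]
For $|x_p|=0$, expand $\nabla x_p=\sum_q q\,x_{p,q}$ over the exit paths $q$ ending in degree one.
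When $p$ is started in degree one, all its later vertices have degree at least two.
So $pq$ is an exit path, and $q$ is the part of $pq$ up to its last vertex of degree one.
Thus distinct pairs $(p,q)$ give distinct exit paths, and the $\pm x_{p,q}$ are the coefficients of $u$.
They lie in $N$, and therefore $\nabla x_p\in N$.
\end{proof}

\begin{prop} \label{loccoh}
The category $\I(A)$ is a locally coherent Grothendieck category. The $P_{C,n}$ with $n<0$ form a set $\PP$ of
finitely generated projective objects of $\I(A)$, and $\G(A)=\PP^{\perp}$.
\end{prop}

\begin{proof}
By Lemma \ref{ind}, $\I(A)$ is closed under kernels, cokernels and direct sums of dg modules, and it contains $\PP$.
The assertions on $\PP$ follow from $\Hom_A(P_{C,n},M)=M(C,n)$.
Let $\A\subset\I(A)$ consist of the objects whose underlying graded module is finitely presented.
These are finitely presented objects of $\I(A)$. By Lemma \ref{coh}, $\A$ is closed under kernels and cokernels.
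It remains to show that $\A$ generates $\I(A)$.

Step 1: Let $M\in\I(A)$ and let $m\in M$ be low. Apply Lemma \ref{coef} to $\nabla=d$ and the elements $m$, $dm$.
We obtain a subobject of $M$ in $\I(A)$ which contains $m$ and is finitely generated as a graded module.
Since low elements generate $M$, we may assume that $M$ itself is finitely generated.

Step 2: Choose an epimorphism of graded modules $\pi:F\arr M$, where $F$ is free on finitely many low generators $e_i$.
Choose elements $\nabla e_i\in F$ lifting $d\pi e_i$, and extend $\nabla$ to $F$ by the Leibniz rule. Then $\pi\nabla=d\pi$.
So $K=\operatorname{Ker}\pi$ is an induced submodule which is stable under $\nabla$ and contains $\nabla^2F$.
Let $N$ be the submodule attached by Lemma \ref{coef} to the elements $x_i=\nabla^2e_i$. Then $N\subset K$.
Since $\nabla^2$ is $A$-linear, $N$ contains $\nabla^2F$, and in particular it contains $\nabla x_i=\nabla^2(\nabla e_i)$.
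Hence $\nabla N\subset N$. Thus $F/N$ is a dg module which belongs to $\A$ and maps onto $M$.
\end{proof}

For the converse we use left exact functors. We recall their properties in the generality needed
in Section \ref{s4} (cf.\ \cite{Ru}).
Let $\E$ be a directed union of small abelian categories $\E_J$ whose inclusion functors are additive and right exact,
but not necessarily full. A \emph{cover} is a morphism which is an epimorphism in some $\E_J$.
Let $\Mod\E$ be the category of contravariant additive functors to abelian groups, and put $h_s=\Hom_{\E}(-,s)$.
A functor is \emph{effaceable} if each of its elements is killed by a cover.
Let $\Lex\E$ consist of the functors $M$ for which $0\arr M(s)\arr M(y)\arr M(z)$ is exact whenever
$z\arr y\arr s\arr 0$ is exact in some $\E_J$.

\begin{lem} \label{lex}
The category $\Lex\E$ is a Grothendieck category in which the $h_s$ are finitely presented generators.
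The inclusion $\Lex\E\arr\Mod\E$ has an exact left adjoint $a$, whose kernel consists of the effaceable functors.
If $z\arr y\arr s\arr 0$ is exact in some $\E_J$, then $h_z\arr h_y\arr h_s\arr 0$ is exact in $\Lex\E$.
\end{lem}

\begin{proof}
Every finite diagram lies in some $\E_J$, where we can form pullbacks.
So covers are closed under composition, and a morphism to $s$ lifts along a given cover of $s$ after composition
with a cover. Hence the effaceable functors form a localizing subcategory. Let $M\arr aM$ be the associated localization.
By pullbacks again, the complex $h_z\arr h_y\arr h_s\arr 0$ has effaceable homology at $h_y$ and at $h_s$.
So $aM\in\Lex\E$ for every $M$.

Conversely, let $M\in\Lex\E$. Then $M\subset aM$. For $x\in aM(s)$ there is a cover $y\arr s$, with kernel $z$ in some $\E_J$,
such that the image of $x$ lies in $M(y)$. This image vanishes on $z$, so it comes from $M(s)$.
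Thus $x\in M(s)$, and $M=aM$.
Finally, $\Lex\E$ contains the $h_s$ and is closed under direct limits in $\Mod\E$.
\end{proof}

We write $\D^{*}_{\G}(\G')$ for the full subcategory of $\D^{*}(\G')$ of complexes with cohomology in $\G$.

\begin{prop} \label{conv}
Let $\G'$ be a locally coherent Grothendieck category and $\PP$ a set of finitely generated projective objects.
Then $\G=\PP^{\perp}$ is the core of a $t$-structure induced by compact objects in an algebraic triangulated category with direct sums.
\end{prop}

\begin{proof}
We have $\G'=\Lex\A$, where $\A\supset\PP$ is the abelian category of finitely presented objects.
Let $\T\subset\D(\Mod\A)$ consist of the complexes $F$ such that
\begin{enumerate}
\rmitem{i} the total complex of $F(s)\arr F(y)\arr F(z)$ is acyclic for every exact sequence $0\arr z\arr y\arr s\arr 0$ in $\A$,
\rmitem{ii} $F(P)$ is acyclic for all $P\in\PP$.
\end{enumerate}
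This is the right orthogonal of all shifts of a set of compact objects.
So $\T$ is closed under direct sums, and its inclusion has a left adjoint $L$ (\cite{Ne}).
The objects $Lh_s$ are compact in $\T$, and the $t$-structure which they induce has $\T^{\geq 0}=\T\cap\D^{\geq 0}(\Mod\A)$.

Let $R:\D^{+}(\G')\arr\D^{+}(\Mod\A)$ be the right derived functor of the inclusion.
It is right adjoint to $a$, and $aR\cong\mathrm{id}$. Injective objects of $\G'$ are exact functors on $\A$, so $RX$ satisfies (i).
Conversely, let $F$ be bounded below and satisfy (i).
The cone of $F\arr RaF$ is bounded below, satisfies (i), and has effaceable cohomology.
By (i), its lowest nonzero cohomology functor would send covers to monomorphisms, which is impossible for a nonzero effaceable functor.
Hence $F\cong RaF$.

Since $\mathrm{H}^n(RX)(P)=\Hom_{\G'}(P,\mathrm{H}^nX)$, it follows that $R$ induces an equivalence
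$\D^{+}_{\G}(\G')\simeq\T\cap\D^{+}(\Mod\A)$.
Both $R$ and $a$ preserve $\D^{\geq 0}$, so this equivalence respects the $t$-structures. Thus the core is $\G$.
\end{proof}

\begin{thm} \label{main2}
For an abelian category $\G$, the following are equivalent.
\begin{enumerate}
\rmitem{1} $\G\simeq\T^{0}(\C)$ for a set $\C$ of compact objects in an algebraic triangulated category $\T$ with direct sums.
\rmitem{2} $\G\simeq\T^{0}(\C)$ for a set $\C$ of compact objects in the homotopy category $\T$ of a stable $\infty$-category with direct sums.
\rmitem{3} $\G\simeq\PP^{\perp}$ for a set $\PP$ of finitely generated projective objects in a locally coherent Grothendieck category.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Leftrightarrow$ (3). By Theorem \ref{main1} and Propositions \ref{loccoh} and \ref{conv}.

(1) $\Rightarrow$ (2). The category $\D(A)$ is such a homotopy category.

(2) $\Rightarrow$ (1). We may assume that the $\infty$-category is generated by $\C$. It is then presentable, hence tensored over spectra (\cite{Lu}).
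The $H\Z$-modules in it form an $H\Z$-linear stable $\infty$-category generated by the compact objects $H\Z\otimes C$.
By \cite{Co}, its homotopy category $\T'$ is the derived category of a dg category.
Give $\T'$ the $t$-structure induced by these objects, and let $U:\T'\arr\T$ be the forgetful functor.
It preserves direct sums, and by adjunction it preserves $\T^{\geq 0}$.

The cofibre of the unit $\mathbb{S}\arr H\Z$ has cells only in dimensions $\geq 2$.
So for $X\in\T^{\leq 0}$ the cone of $X\arr U(H\Z\otimes X)$ lies in $\T^{\leq -2}$.
Hence $U$ is $t$-exact. On the cores, $U$ reflects isomorphisms and has the left adjoint $\mathrm{H}^0(H\Z\otimes -)$,
whose unit is invertible. So $U$ is an equivalence of cores.
\end{proof}

The inclusion $\G(A)\subset\I(A)$ also determines the higher extensions in $\T$.

\begin{prop} \label{bdd}
Totalization induces a triangle equivalence $\D^{\mathrm{b}}_{\G(A)}(\I(A))\simeq\T^{\mathrm{b}}(\C)$.
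\end{prop}

\begin{proof}
By Theorem \ref{main1} and induction on the number of cohomology objects, it suffices to show that
$\Ext^n_{\I(A)}(M,N)\arr\Hom_{\T}(M,N[n])$ is bijective for $M\in\I(A)$ and $N\in\G(A)$.
For $n\leq 0$ this is Lemma \ref{hom}.
By dimension shifting, it is then enough to show that each $\xi:M\arr N[n]$ with $n>0$ is killed by an epimorphism onto $M$ in $\I(A)$.

The cocone of $\xi$ lies in $\T^{\leq 0}$. By Lemmas \ref{proj} and \ref{aisle}, its map to $M$ is represented by a morphism $g:F\arr M$ in $\I(A)$.
Add to $g$ all morphisms $P\arr M$ with $P\in\PP$. The resulting morphism still kills $\xi$, and its cokernel $M''$ lies in $\G(A)$.
In $\T$ the projection $M\arr M''$ factors through $N[n]$, so it is zero. By Lemma \ref{hom}, $M''=0$.
\end{proof}

\section{Embeddings into Module Categories} \label{s3}

In this section, $\G'$ is a locally coherent Grothendieck category, $\A$ is a skeleton of its category of finitely presented objects,
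and $\PP\subset\A$ is a set of projective objects.
Let $\mcal{L}=\Lex(\A^{\mathrm{op}})$ be the category of covariant left exact functors on $\A$, and put $h^s=\Hom(s,-)$.
We extend each $F\in\mcal{L}$ to $\G'$ so that it commutes with direct limits.
Short exact sequences in $\G'$ and in $\mcal{L}$ are direct limits of short exact sequences of finitely presented objects
(\cite{KS}, Proposition 8.6.6). This has two consequences.
If $F$ is exact on $\A$, then it is exact on $\G'$.
For $M\in\G'$, the functor $F\mapsto F(M)$ is left exact on $\mcal{L}$, and it is exact if $M$ is injective.

\begin{lem} \label{small}
For each $F\in\mcal{L}$ there is a monomorphism $F\arr I$ in $\mcal{L}$, with $I$ an exact functor, through which every morphism
from $F$ to an exact functor factors.
\end{lem}

\begin{proof}
Well order the pairs consisting of an epimorphism $y\arr s$ in $\A$ and a morphism $h^s\arr F$.
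Form the pushouts along the monomorphisms $h^s\arr h^y$ one after another, taking direct limits at limit ordinals.
Repeat this countably many times, and let $I$ be the direct limit.
Every element of $I(s)$ appears in some round and is lifted to $I(y)$ in the next, so $I$ is exact.
A morphism to an exact functor extends across each pushout.
\end{proof}

\begin{prop} \label{emb}
There are a ring $B'$, an idempotent $e\in B'$, and an exact functor $\omega:\G'\arr\Mod B'$ commuting with direct sums,
such that the following hold.
\begin{enumerate}
\rmitem{1} $\omega$ preserves finitely presented objects.
\rmitem{2} $\Ext^n_{\G'}(M,N)\arr\Ext^n_{B'}(\omega M,\omega N)$ is bijective for all $M$, $N$ and $n\geq 0$.
\rmitem{3} $e\,\omega M=0$ if and only if $M\in\PP^{\perp}$, and $\omega P=B'e\,\omega P$ for $P\in\PP$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $s\in\A$, construct a resolution $0\arr h^s\arr I^0_s\arr I^1_s\arr\cdots$ in $\mcal{L}$ by applying Lemma \ref{small}
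to $h^s$ and to the successive cokernels.
For $P\in\PP$ the functor $h^P$ is exact, and we take $I^0_P=h^P$ and $I^n_P=0$ for $n>0$.
Put $I=\bigoplus_{s,n}I^n_s$, $B'=\End(I)$ and $\omega M=I(M)$, regarded as a left $B'$-module.
Let $e$ be the projection onto $\bigoplus_{P}I^0_P$.
Then $e\,\omega M=\bigoplus_P\Hom(P,M)$, and $\omega P=\Hom(h^P,I)$ is a direct summand of $B'e$. This proves (3).

Since $I$ is exact, $\Hom(I^{\bullet}_s,I)$ is a resolution of $\Hom(h^s,I)=\omega s$ by finitely generated projective modules.
This proves (1), and it gives
\[
\Ext^n_{B'}(\omega s,\omega N)=\mathrm{H}^n(I^{\bullet}_s(N)).
\]
The right hand side equals $\Hom(s,N)$ for $n=0$, and it vanishes for $n>0$ when $N$ is injective.
So (2) holds for $M=s$, and hence for direct sums of objects of $\A$.

For general $M$, take an exact sequence $0\arr K\arr M_0\arr M\arr 0$ with $M_0$ such a direct sum.
Suppose that (2) holds in all degrees less than $n$, for every $M$.
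The long exact sequences show that the map in degree $n$ is injective for every $M$.
Applying this to $K$, they show that it is also surjective.
\end{proof}

\begin{thm} \label{main3}
Let $\C$ be any set of compact objects in a triangulated category $\T$ with direct sums, where $\T$ is algebraic or the homotopy
category of a stable $\infty$-category. Then there are a ring $B$ and a fully faithful exact functor
\[
\omega:\T^{0}(\C)\arr\Mod B
\]
commuting with direct sums, such that the following hold.
\begin{enumerate}
\rmitem{1} The essential image of $\omega$ is closed under kernels, cokernels, extensions and direct sums.
\rmitem{2} An object $M$ is finitely presented if and only if $\omega M$ is a finitely presented $B$-module, and such objects generate $\T^{0}(\C)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main2}, we may identify $\T^{0}(\C)$ with some $\PP^{\perp}\subset\G'$.
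Take $\omega$ as in Proposition \ref{emb} and put $B=B'/B'eB'$.
Then $\omega$ restricts to a fully faithful exact functor $\PP^{\perp}\arr\Mod B$, and (1) follows from Proposition \ref{emb} (2) and (3).

For $s\in\A$, let $\bar{s}$ be the quotient of $s$ by the sum of the images of all morphisms $P\arr s$ with $P\in\PP$.
The $\bar{s}$ are finitely presented generators of $\PP^{\perp}$.
By Proposition \ref{emb} (3) we have $\omega\bar{s}=B\otimes_{B'}\omega s$, which is a finitely presented $B$-module.
Every finitely presented object of $\PP^{\perp}$ is the cokernel of a morphism between objects of the form $\bar{s}$,
so $\omega$ preserves finite presentation.
It reflects finite presentation because it is fully faithful and commutes with direct limits.
\end{proof}

\begin{cor} \label{corb}
If $\T$ is algebraic, then $\T^{\mathrm{b}}(\C)$ is triangle equivalent to $\D^{\mathrm{b}}_{\mcal{W}}(\Mod B')$,
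where $B'$ is an ordinary ring and $\mcal{W}\simeq\T^{0}(\C)$ is the essential image in Theorem \ref{main3}.
\end{cor}

\begin{proof}
Apply Propositions \ref{bdd} and \ref{emb} (2) with $\G'=\I(A)$.
\end{proof}

\section{A Category without Such an Embedding} \label{s4}

In this section, we show that the conclusion of Theorem \ref{main3} does not follow from local finite presentability.
Let $k=\mathbb{F}_3$ and let $\Omega$ be a set of cardinality $\aleph_2$.
The letter $t$ denotes a three-element subset of $\Omega$, and ``almost all'' means ``all but finitely many''.

For a finite subset $J\subset\Omega$, let $\A_J$ be the category of systems $M$ of finite dimensional vector spaces and linear maps
$x_i:M_0\arr M_i$, for $i\in\Omega$, with $M_i=0$ for $i\notin J$.
If $t\not\subset J$, choose distinct $i,j\in t$ with $t\cap J\subset\{i,j\}$, and put
\[
\varphi_t(M)=\Bigl(\bigoplus_{u\in t}M_u\Bigr)\Big/\{x_im-x_jm : m\in M_0\}.
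\]
This is a right exact functor on $\A_J$, and $\varphi_t(M)$ does not depend on the choice of $i$, $j$ and $J$.

Let $\E_J$ be the abelian category of families $(M,(W_t)_{t\subset J})$, where $M\in\A_J$ and the $W_t$ are finite dimensional vector spaces.
For $J\subset J'$, embed $\E_J$ into $\E_{J'}$ by setting $W_t=\varphi_t(M)$ for each new $t$.
These functors are right exact and compatible. Let $\E$ be the union of the $\E_J$, and put $\G=\Lex\E$.
We regard $\E$ as a full subcategory of $\G$. Objects and morphisms of $\E$ have a component at every $t$.

For $|J|\leq 2$, let $Y_J\in\A_J=\E_J$ be given by $M_0=k$, with $M_i=k$ and $x_i=1$ for $i\in J$.
Let $\iota_J:Z_J\arr Y_J$ be the inclusion in $\A_J$ of the largest subobject with $M_0=0$, and put $X=Y_{\emptyset}$.
By Lemma \ref{lex}, we have exact sequences $Z_J\arr Y_J\arr X\arr 0$ in $\G$.
We abbreviate the indices $\{i\}$ and $\{i,j\}$ to $i$ and $ij$. Thus $Z_{ij}=Z_i\oplus Z_j$.

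Let $O_t\in\E_t$ be the object with $M=0$ and $W_t=k$.
For $i\in t$ we have $\varphi_t(Z_i)=k$, which gives a morphism $p^t_i:Z_i\arr O_t$.

\begin{lem} \label{comp}
The following hold in $\G$.
\begin{enumerate}
\rmitem{1} $\operatorname{Ker}\iota_i=\bigoplus_{t\ni i}O_t$, and the $p^t_i$ restrict to the projections.
\rmitem{2} If $i,j\in t$ are distinct, then $(p^t_i,p^t_j):Z_{ij}\arr O_t$ factors through $\iota_{ij}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\varphi_t(Y_i)=0$ for all $t$, and $\varphi_t(Z_i)=0$ for $i\notin t$.
So a morphism $g:W\arr Z_i$ in $\E_J$ is killed by $\iota_i$ if and only if its component in $\A_J$ is zero.
In that case its components at all $t\not\subset J$ vanish as well.
Hence the morphisms $W\arr Z_i$ in $\E$ killed by $\iota_i$ form the group $\bigoplus_{t\ni i}\Hom(W,O_t)$.

(2) The component of $\iota_{ij}$ at $t$ is the projection $k^2\arr k^2/k(1,-1)$, and the linear form $(a,b)\mapsto a+b$ factors through it.
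\end{proof}

\begin{thm} \label{main4}
The category $\G$ is a locally finitely presented Grothendieck category.
For no ring $B$ is there a faithful exact functor $\G\arr\Mod B$ which commutes with direct sums and preserves finitely presented objects.
In particular, $\G$ does not satisfy the conditions of Theorem \ref{main2}.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{lex}. Suppose that $\omega$ is such a functor. We omit $\omega$ from the notation for morphisms.
Choose a presentation $\delta:F_1\arr F_0$ of $\omega X$ by finitely generated free modules, and put $N=\operatorname{Ker}\delta$.
For $|J|=1,2$, lift the identity of $\omega X$ to maps $\beta_J:F_0\arr\omega Y_J$ and $\alpha_J:F_1\arr\omega Z_J$ with
$\iota_J\alpha_J=\beta_J\delta$. For $i\in t$ put
\[
\nu^t_i=p^t_i\alpha_i|_N:N\arr\omega O_t .
\]
By Lemma \ref{comp} (1), the kernel of $\iota_i$ on $\omega Z_i$ is $N_i=\bigoplus_{t\ni i}\omega O_t$.

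Step 1: For each $i$, we have $\nu^t_i\neq 0$ for almost all $t\ni i$.
Indeed, the kernel $K$ of the epimorphism $(\beta_i,-\iota_i):F_0\oplus\omega Z_i\arr\omega Y_i$ is finitely generated.
It is the sum of $N_i$ and the image of $(\delta,\alpha_i)$, and these two submodules intersect in $\alpha_i(N)$.
So $N_i/\alpha_i(N)$ is finitely generated, and $\nu^t_i$ is surjective for almost all $t$.
Since $\omega$ is faithful, $\omega O_t\neq 0$.

Step 2: For each pair $i\neq j$, we have $\nu^t_i+\nu^t_j=0$ for almost all $t\supset\{i,j\}$.
Write $\alpha_{ij}=(\alpha',\alpha'')$, and let $q:Y_{ij}\arr Y_i$ be the projection.
Since $\beta_i$ and $q\beta_{ij}$ induce the same map to $\omega X$, there is $\sigma:F_0\arr\omega Z_i$ with $\beta_i-q\beta_{ij}=\iota_i\sigma$.
Then $\alpha_i-\alpha'-\sigma\delta$ maps $F_1$ into $N_i$, hence into finitely many of its summands.
So $\nu^t_i=p^t_i\alpha'|_N$ for almost all $t$, and likewise $\nu^t_j=p^t_j\alpha''|_N$.
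Now Lemma \ref{comp} (2) gives the claim, because $\iota_{ij}\alpha_{ij}$ vanishes on $N$.

Step 3: For $i\neq j$, let $E(i,j)=E(j,i)$ be the finite set of those $l$ for which $t=\{i,j,l\}$ is an exception in Step 2 for this pair,
or in Step 1 for $i$ or for $j$.
Choose $\Omega_0\subset\Omega_1\subset\Omega$ with $|\Omega_0|=\aleph_0$ and $|\Omega_1|=\aleph_1$.
By counting, we can choose successively
\[
l\in\Omega\setminus\Bigl(\Omega_1\cup\bigcup_{u\neq v\in\Omega_1}E(u,v)\Bigr),\quad
j\in\Omega_1\setminus\Bigl(\Omega_0\cup\bigcup_{u\in\Omega_0}E(u,l)\Bigr),\quad
i\in\Omega_0\setminus E(j,l).
\]
For $t=\{i,j,l\}$, Step 2 gives $\nu^t_i=-\nu^t_j=\nu^t_l=-\nu^t_i$.
Since $2$ is invertible on $\omega O_t$, we get $\nu^t_i=0$. This contradicts Step 1.
\end{proof}

\end{document}
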